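# Evaluating Forecasts of Any Continuous Risk Measure with One Additional Bit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most risk measures have no strictly consistent scoring function. The usual remedy is to request auxiliary forecasts: one Value at Risk for Expected Shortfall, two for Range Value at Risk, and arbitrarily many for spectral risk measures. We show that a single yes-or-no answer suffices if the evaluator may ask a random question after the forecast is filed and before the outcome is observed. A functional has a continuous, strictly consistent score of this kind if and only if its graph is closed. This covers every real-valued law-invariant convex risk measure on $L^p$, $p<\infty$, as well as Range Value at Risk, central moments and the mode of unimodal distributions. For bounded outcomes and scores, we also determine how strongly an error of size $\varepsilon$ can be penalised. Distortion risk measures with weights of bounded variation attain the optimal order $\varepsilon^2$. For Lipschitz convex risk measures, the worst-case order is $\exp(-\Theta(\varepsilon^{-1/2}))$. Two bits, given by two separate respondents, restore the order $\varepsilon^2$ for every Lipschitz functional.

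*MSC2020 classes:* 62C99; 62P05; 91G70

## 1 Introduction

The choice of a risk measure involves competing requirements. Expected Shortfall (ES) is coherent in the sense of Artzner et al. (1999), Value at Risk (VaR) is robust, and Range Value at Risk (RVaR) was proposed by Cont et al. (2010) to mediate between them. Whichever measure is adopted, banks and supervisors must be able to compare forecasts of it.

The standard tool is a score $S(x,y)$ whose expectation under $F$ is minimised only at $x=T(F)$. Functionals $T$ with such a score are called elicitable (Osband, 1985; Lambert et al., 2008; Gneiting, 2011), and comparative backtests rest on this property (Nolde and Ziegel, 2017). It is rare, because it forces the level sets of $T$ to be convex. The variance, ES and RVaR all violate this condition (Weber, 2006; Gneiting, 2011; Wang and Wei, 2020). Among coherent risk measures, only expectiles are elicitable (Ziegel, 2016).

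One can enlarge the report. ES is elicitable together with one VaR (Fissler and Ziegel, 2016), and RVaR together with two (Fissler and Ziegel, 2019). But the required dimension is unbounded. Among identifiable reports, a mixture of $k$ Expected Shortfalls needs $k+1$ numbers (Frongillo and Kash, 2021), the $n$th central moment needs $n$ (Jia, 2026), and no finite number suffices for the mode (Dearborn and Frongillo, 2020). Multi-observation scores (Casalaina-Martin et al., 2017) can lower the dimension, but they need repeated draws from one conditional distribution, which a time series does not provide.

Which risk measures can be scored from one observation and a short report? All the results just cited fix the content of the report in advance. We change that convention: after receiving $x$, the evaluator draws a random question, and the score may use the answer. We obtain the following results.

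1. **One bit is universal** (Theorem 3.1). A functional has a continuous, strictly consistent one-bit scheme exactly when its graph is closed. The forecaster only has to go long or short on a random contract. The distribution of contracts is the same for all functionals, and $x$ merely determines the stake.
2. **Explicit and scale-free scores exist** (Section 4). Distortion risk measures with weights of bounded variation need one VaR forecast at a random level. RVaR also has a homogeneous scheme, although Fissler and Ziegel (2019, Section 4) rule out homogeneous scores for their triplet.
3. **One bit can be weak** (Theorem 5.2). For Lipschitz convex risk measures, the best penalty that can be guaranteed for an error $\varepsilon$ is $\exp(-\Theta(\varepsilon^{-1/2}))$.
4. **Two bits give the optimal order** (Theorem 5.4). If two respondents each answer one question separately, every Lipschitz functional has a penalty of order $\varepsilon^2$. Disclosing the whole distribution gives no better order.

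Several ingredients are borrowed. Random thresholds go back to Becker et al. (1964) and Matheson and Winkler (1976), and they underlie the mixture representations of Ehm et al. (2016). The closest work in spirit is that of Chambers and Lambert (2021), who use random nested menus to elicit beliefs about future information, and the theory of rational proofs (Azar and Micali, 2012; Chen et al., 2016), in which scoring rules and random checks verify computations. We also use the ridge representations of Barron (1993) and Breiman (1993), and the proofs of proximity of Ben-Sasson et al. (2006) and Dinur and Reingold (2006). To our knowledge, the theorems listed above are new.

Section 2 sets up the framework and Section 3 proves the characterisation. Section 4 treats explicit and homogeneous scores, and Section 5 the size of the penalty. Section 6 discusses backtesting and the limits of the approach.

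## 2 Notation and Definitions

### 2.1 Risk measures

Positive outcomes are gains, and $\operatorname{VaR}_\gamma(F)=\inf\{z: F(z)\ge\gamma\}$. For a bounded weight $w$ on $(0,1)$, put
$$\rho_w(F)=\int_0^1 \operatorname{VaR}_\gamma(F)\,w(\gamma)\,d\gamma .$$
For a probability density $w$, this is a distortion risk measure. The uniform densities on $(0,\alpha)$ and $(\alpha,\beta)$ give $\operatorname{ES}_\alpha$ and $\operatorname{RVaR}_{\alpha,\beta}$, where $0<\alpha<\beta<1$.

Let $\mathcal R_L$ consist of the functionals
$$\rho=\inf_{w\in\mathcal W}\{\rho_w+\operatorname{pen}(w)\},$$
where $\mathcal W$ is a set of decreasing probability densities bounded by $L$, and $\inf_{\mathcal W}\operatorname{pen}=0$. Apart from the bound $L$, this is the general form of a normalised law-invariant convex risk measure in our sign convention (Kusuoka, 2001; Frittelli and Rosazza Gianin, 2005). It is coherent if $\operatorname{pen}\equiv0$.

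A bar denotes integration over $y$ with respect to $F$. The expectation of the quantile score
$$\ell_\gamma(v,y)=\int_0^v(\mathbb 1\{y\le z\}-\gamma)\,dz$$
is minimised exactly at the $\gamma$-quantiles. If $F$ has a finite mean, the minimum is
$$e_\gamma(F):=\min_v\bar\ell_\gamma(v,F)=-\int_0^\gamma \operatorname{VaR}_r(F)\,dr-\mathbb E_F[Y^-]. \tag{2.1}$$

### 2.2 Scoring schemes

Let $\mathcal Y$ be a separable metric space, $\mathcal F$ a class of Borel probability measures on $\mathcal Y$, and $(\mathsf A,d)$ a metric space. A functional $T$ assigns a non-empty set $T(F)\subseteq\mathsf A$ to each $F\in\mathcal F$. We identify points with singletons.

**Definition 2.1.** A *scoring scheme* consists of a probability space $(\mathsf U,\nu)$ of questions, a set $\mathsf B$ of answers, and a measurable score $S(x,u,b,y)$. The forecaster first reports $x\in\mathsf A$. A question $u$ is then drawn from $\nu$, independently of the outcome, and the forecaster gives an answer $b\in \mathsf B$. Finally $y$ is observed. The expected score of $x$ is
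$$\Phi(x,F)=\int\min_{b\in\mathsf B}\bar S(x,u,b,F)\,\nu(du),$$
where the minimum must be attained and the integrals must be finite. The scheme is *strictly consistent* for $T$ if $\arg\min_x\Phi(x,F)=T(F)$ for all $F\in\mathcal F$. It is a *one-bit scheme* if $|\mathsf B|=2$.

For $|\mathsf B|=1$ we recover ordinary elicitability. With two answers, $\Phi(x,\cdot)$ is concave rather than affine, so convex level sets are no longer forced.

Fix a continuous $\psi\colon\mathcal Y\to[1,\infty)$ that is integrable under every $F\in\mathcal F$. The *$\psi$-weak topology* is generated by the maps $F\mapsto\int f\,dF$ with $f$ continuous and $|f|\le\psi$. Put $dF^\psi=\psi\,dF/\bar\psi(F)$. Since
$$\int f\,dF=\int (f/\psi)\,dF^\psi\Big/\int(1/\psi)\,dF^\psi ,$$
the map $F\mapsto F^\psi$ is a homeomorphism from the $\psi$-weak topology onto its image with the weak topology.

**Definition 2.2.** A scheme is *$\psi$-continuous* if $S$ is continuous in $(x,y)$ for each $(u,b)$ and $|S|\le C\psi(y)$ for some constant $C$.

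## 3 Elicitability results

**Theorem 3.1.** *Equip $\mathcal F$ with the $\psi$-weak topology. The following are equivalent.*

(i) *The graph $\{(x,F):x\in T(F)\}$ is closed in $\mathsf A\times\mathcal F$.*

(ii) *$T$ has a strictly consistent, $\psi$-continuous scheme with finitely many answers.*

(iii) *$T$ has a strictly consistent, $\psi$-continuous one-bit scheme of the form*
$$S(x,u,b,y)=-\lambda(x,u)\,b\,f(u,y),\qquad b\in\{-1,1\}, \tag{3.1}$$
*where $\frac13\le\lambda\le1$ and $|f(u,\cdot)|\le\psi$, and where $\nu$ and $f$ depend only on $\mathcal Y$ and $\psi$.*

*If $\mathsf A$ is an interval and $T$ is single-valued and continuous, the scheme in (iii) can be chosen so that $\Phi(\cdot,F)$ strictly decreases up to $T(F)$ and strictly increases afterwards.*

In (3.1), $f(u,\cdot)$ is the payoff of a contract, $b$ is the side taken, and $\lambda$ is the stake. The sign of $\bar f(u,F)$ is an optimal answer, whatever $x$ was reported.

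The proof uses the expected gain $|\bar f(u,F)|$ to build functions that detect whether $F$ lies in a given small set. Fix a smooth $\zeta\colon\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and has support in $(-2,2)$. Write $a_\omega=\omega/\|\omega\|_1$, and normalise Fourier transforms by $h(v)=\int e^{i\langle\omega,v\rangle}\hat h(\omega)\,d\omega$. The first lemma is a version of the representations of Barron (1993) and Breiman (1993).

**Lemma 3.2.** *For each real $h\in C_c^\infty(\mathbb R^n)$ there is an integrable function $\kappa$ on $\mathbb R^n\times[-2,2]$ such that*
$$h(v)=\iint|\langle a_\omega,v\rangle-t|\,\kappa(\omega,t)\,dt\,d\omega,\qquad v\in[-1,1]^n .$$
*Moreover, $\|\kappa\|_1\le C\int(1+\|\omega\|_1^2)|\hat h(\omega)|\,d\omega$ with an absolute constant $C$.*

*Proof.* With $\theta=\arg\hat h$, we have $h(v)=\int\cos(\langle\omega,v\rangle+\theta(\omega))|\hat h(\omega)|\,d\omega$. Put $c_\omega(s)=\zeta(s)\cos(\|\omega\|_1s+\theta(\omega))$. Then $|c_\omega''|\le C(1+\|\omega\|_1^2)$, and integration by parts gives
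$$c_\omega(s)=\tfrac12\int_{-2}^2|s-t|\,c_\omega''(t)\,dt.$$
Evaluate this at $s=\langle a_\omega,v\rangle\in[-1,1]$ and set $\kappa(\omega,t)=\frac12|\hat h(\omega)|c_\omega''(t)$. ∎

A *test* is a pair $(g,h)$, where $g\colon\mathcal Y\to[-1,1]^n$ is continuous and $h\in C_c^\infty(\mathbb R^n)$ is non-negative and not identically zero. Take countably many tests $(g^{(j)},h_j)$, their kernels $\kappa_j$ from Lemma 3.2, and probabilities $p_j>0$. Put
$$H_j(F)=h_j\Big(\int g^{(j)}dF^\psi\Big),\qquad B_j=\{F\in\mathcal F:H_j(F)>0\}.$$
Choose non-empty sets $C_j\subseteq\mathsf A$ containing $T(B_j)=\bigcup_{F\in B_j}T(F)$, and let
$$\chi_j(x)=\frac{d(x,C_j)}{1+d(x,C_j)}.$$
To generate a question $u=(j,\omega,t)$, draw $j$ with probability $p_j$ and then $(\omega,t)$ with density $|\kappa_j|/\|\kappa_j\|_1$. With $\sigma(u)=\operatorname{sign}\kappa_j(\omega,t)$, define
$$f(u,y)=\tfrac13\psi(y)\big(\langle a_\omega,g^{(j)}(y)\rangle-t\big),\qquad \lambda(x,u)=\tfrac13\big(2-\sigma(u)\chi_j(x)\big). \tag{3.2}$$

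**Lemma 3.3.** *The scheme given by (3.1) and (3.2) is $\psi$-continuous. It satisfies $\Phi(x,F)=D(x,F)-K(F)$, where $K$ does not depend on $x$ and*
$$D(x,F)=\frac{\bar\psi(F)}9\sum_j\frac{p_j}{\|\kappa_j\|_1}\,\chi_j(x)H_j(F)\ \ge 0. \tag{3.3}$$
*If $x\in T(F)$, then $D(x,F)=0$.*

*Proof.* Continuity and the bounds on $f$ and $\lambda$ are immediate from (3.2). Since $\lambda>0$,
$$\min_b\bar S(x,u,b,F)=-\tfrac23|\bar f(u,F)|+\tfrac13\sigma(u)\chi_j(x)|\bar f(u,F)|.$$
The first term integrates to a quantity $-K(F)$. By Lemma 3.2, the mean of $\sigma(u)|\bar f(u,F)|$ given $j$ equals $\bar\psi(F)H_j(F)/(3\|\kappa_j\|_1)$. This proves (3.3). If $x\in T(F)$ and $H_j(F)>0$, then $x\in C_j$, so $\chi_j(x)=0$. ∎

*Proof of Theorem 3.1.* Clearly (iii) implies (ii).

Assume (ii), and let $(x_n,F_n)\to(x,F)$. The function $S/\psi$ is bounded and continuous in $(x,y)$. Also $F_n^\psi\to F^\psi$ weakly and $\bar\psi(F_n)\to\bar\psi(F)$. Hence $\bar S(x_n,u,b,F_n)\to\bar S(x,u,b,F)$ for each $(u,b)$, and dominated convergence shows that $\Phi$ is jointly continuous. If $x_n\in T(F_n)$, the inequalities $\Phi(x_n,F_n)\le\Phi(x',F_n)$ pass to the limit for every $x'$. Thus $x\in T(F)$, which proves (i).

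Assume (i). There are continuous functions $g_1,g_2,\ldots\colon\mathcal Y\to[-1,1]$ whose integrals generate the weak topology (Parthasarathy, 1967, Section II.6). Enumerate all non-empty bounded open boxes with rational corners in all dimensions as $R_j\subset\mathbb R^{n_j}$. Let $g^{(j)}=(g_1,\dots,g_{n_j})$, and let $h_j\ge0$ be smooth and positive exactly on $R_j$. The sets $B_j$ then form a base of the topology of $\mathcal F$. Take $p_j=2^{-j}$, and take $C_j=T(B_j)$ whenever $B_j\neq\emptyset$. Only the stake depends on $T$.

Suppose $x\notin T(F)$. As the graph is closed, there are a ball around $x$ and a set $B_j\ni F$ whose product misses the graph. Then $\chi_j(x)H_j(F)>0$, so $D(x,F)>0$. Together with Lemma 3.3, this proves (iii).

For the last assertion, let $C_j$ be the convex hull of $T(B_j)$, and let $T(F)\le x<x'$. Whenever $H_j(F)>0$, the interval $C_j$ contains $T(F)$, so $\chi_j(x)\le\chi_j(x')$. By continuity of $T$, some such $j$ has $\sup C_j<x'$, and for this $j$ the inequality is strict. The argument to the left of $T(F)$ is symmetric. ∎

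**Corollary 3.4.** *Each of the following has a strictly consistent, $\psi$-continuous one-bit scheme.*

(i) *$\operatorname{RVaR}_{\alpha,\beta}$ on all distributions on $\mathbb R$, with $\psi=1$.*

(ii) *Every real-valued law-invariant convex risk measure on an atomless $L^p$, $1\le p<\infty$, with $\psi(y)=1+|y|^p$.*

(iii) *The $n$th central moment, with $\psi(y)=1+|y|^n$.*

(iv) *The set of modes of a unimodal distribution, with $\psi=1$. Here $x$ is a mode if $F$ is convex on $(-\infty,x)$ and concave on $(x,\infty)$.*

*Proof.* Under weak convergence, quantile functions converge almost everywhere and boundedly on $[\alpha,\beta]$, which gives (i). The functionals in (ii) are $\psi$-weakly continuous by Krätschmer et al. (2014, Section 2.3). Those in (iii) are polynomials in the first $n$ moments. In (iv), convexity and concavity pass to the limit at continuity points of the limit distribution, and then everywhere by right-continuity. ∎

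For compact $\mathsf A$ and single-valued $T$, a closed graph is the same as continuity. In that case Theorem 3.1 with $\psi=1$ identifies weak continuity, the usual criterion of robustness, with the existence of a bounded continuous one-bit score.

The random question cannot be replaced by one announced in advance.

**Proposition 3.5.** *If $\mathsf U$ is a single point and $\mathsf B$ is countable, no scheme is strictly consistent for $\operatorname{RVaR}_{\alpha,\beta}$ on the finitely supported distributions.*

*Proof.* Put $c=(\beta-\alpha)/3$. For $v\in(0,1)$, the distribution
$$F_v=(\alpha+c)\delta_{-v}+c\,\delta_v+(1-\alpha-2c)\delta_1$$
has RVaR equal to $1/3$. Under strict consistency, two of them, $F_v$ and $F_{v'}$ with $v>v'$, share an optimal pair $(1/3,b)$. This pair is then optimal for their midpoint $G$, so $\operatorname{RVaR}_{\alpha,\beta}(G)=1/3$.

However, $\int_0^\beta\operatorname{VaR}_\gamma(G)\,d\gamma$ is the average of the corresponding integrals for $F_v$ and $F_{v'}$. The integral over $(0,\alpha)$ is strictly below the average $-\alpha(v+v')/2$, since $G$ has mass greater than $\alpha/2$ at $-v$. Hence $\operatorname{RVaR}_{\alpha,\beta}(G)>1/3$, a contradiction. ∎

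## 4 Explicit scores and homogeneity

For distortion risk measures, one can simply ask for VaR at a random level. The following is a randomised form of the scores of Fissler and Ziegel (2016, 2019).

Write a non-constant weight of bounded variation as $w(\gamma)=w_1+\mu((\gamma,1))$ almost everywhere, where $\mu$ is a finite signed measure on $(0,1)$. Put $w_0=w_1+\mu((0,1))$, $M=|\mu|((0,1))$ and $\sigma=d\mu/d|\mu|$.

**Proposition 4.1.** *Let $\mathsf A$ be an interval, and let $\phi$ be strictly convex on $\mathsf A$ with subgradient $\phi'$. Let $c_0$ satisfy $c_0+\sigma(\gamma)\phi'(x)>0$ for all $\gamma$ and $x$. Draw $\gamma$ from $|\mu|/M$, request an answer $v\in\mathbb R$, and use*
$$S=M\big(c_0+\sigma(\gamma)\phi'(x)\big)\ell_\gamma(v,y)+\phi'(x)\big(x-w_1y^++w_0y^-\big)-\phi(x). \tag{4.1}$$
*Suppose $F$ has a finite mean and $\rho=\rho_w(F)\in\mathsf A$. Then the optimal answers are the $\gamma$-quantiles of $F$, and*
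$$\Phi(x,F)-\Phi(\rho,F)=\phi(\rho)-\phi(x)-\phi'(x)(\rho-x).$$
*In particular, the scheme is strictly consistent. If $w$ vanishes near $0$ and $1$, no moment condition is needed.*

*Proof.* The coefficient of $\ell_\gamma$ is positive, which identifies the optimal answers. Fubini's theorem and (2.1) give
$$\rho_w(F)=w_1\mathbb E_F[Y^+]-w_0\mathbb E_F[Y^-]-\int e_\gamma(F)\,\mu(d\gamma).$$
If $w$ vanishes near both ends, the first two terms are absent. The identity then extends to every $F$, since clipping $Y$ to a large interval changes neither side. Therefore
$$\Phi(x,F)=c_0\int e_\gamma(F)\,|\mu|(d\gamma)+\phi'(x)(x-\rho)-\phi(x).$$
The claim follows by subtracting the value at $x=\rho$. ∎

For RVaR we have $\mu=(\delta_\beta-\delta_\alpha)/(\beta-\alpha)$, so a fair coin decides which of the two VaR forecasts is requested.

A ranking of forecasts should not depend on the unit of measurement. This can be arranged in considerable generality. Let $F_s$ denote the law of $Y/s$ when $Y\sim F$ and $s>0$.

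**Proposition 4.2 (Homogeneity).** *Let $\mathcal F$ be a scale-invariant class of distributions on $\mathbb R$ with no atom at $0$, and let $\mathsf A\subseteq\mathbb R\setminus\{0\}$ be scale-invariant. Suppose $T\colon\mathcal F\to\mathsf A$ is weakly continuous and $T(F_s)=T(F)/s$. Then $T$ has a strictly consistent one-bit scheme whose score is unchanged when $(x,y)$ is replaced by $(cx,cy)$, $c>0$.*

*Proof.* Use the construction of Theorem 3.1 with $\mathcal Y=\mathbb R\setminus\{0\}$ and $\psi=1$. As $\mathcal Y$ is locally compact, the $g_i$ can be taken compactly supported in $\mathcal Y$ and dense in the unit ball of $C_0(\mathcal Y)$. Every $F$ then has $\int g_i\,dF\ne0$ for some $i$. So the $B_j$ still form a base if we retain only boxes that avoid the origin. For these, $h_j(0)=0$, and Lemma 3.2 gives $\iint|t|\,\kappa_j=0$.

Put $c_j=\sum_{i\le n_j}\int|g_i(z)|\,dz/|z|<\infty$, and choose $p_j$ so that $\sum_j p_jc_j<\infty$. In addition to $u=(j,\omega,t)$, draw an independent $\xi$ with a positive density $r$ on $\mathbb R$. With $s=|x|e^\xi$, set
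$$S=-\frac{\lambda(x/s,u)}{r(\xi)}\Big\{b\big(\langle a_\omega,g^{(j)}(y/s)\rangle-t\big)-|t|\Big\}.$$
This score has the required invariance.

For the optimal $b$, the expectation of the braces is $|\langle a_\omega,\int g^{(j)}dF_s\rangle-t|-|t|$. Its modulus is at most $\sum_{i\le n_j}\int|g_i|\,dF_s$, whose integral against $ds/s$ is at most $c_j$. We may therefore apply Fubini's theorem and substitute $d\xi=ds/s$. As in Lemma 3.3, this gives
$$\Phi(x,F)=-\widetilde K(F)+3\int_0^\infty D(x/s,F_s)\,\frac{ds}s ,$$
where $\widetilde K$ does not depend on $x$. The integrand vanishes identically if $x=T(F)$, and is everywhere positive otherwise. ∎

This applies to RVaR on the distributions with $\operatorname{RVaR}_{\alpha,\beta}<0$ and no atom at $0$. No moment assumption is required.

## 5 Discrimination ability

We now ask how large the penalty for a wrong forecast can be. Throughout this section, $\mathcal F=\mathcal P$ is the class of all distributions on $[0,1]$, $T$ is single-valued, $\mathsf A=T(\mathcal P)$, and $|S|\le1$. The *regret* and the *margin* of a scheme are
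$$R(x,F)=\Phi(x,F)-\Phi(T(F),F),\qquad m_S(\varepsilon)=\inf\{R(x,F):d(x,T(F))\ge\varepsilon\}.$$
The margin is the analogue of the utility gap of a rational proof.

### 5.1 The optimal order

**Proposition 5.1.** (i) *Let $T\colon\mathcal P\to[0,1]$ be weakly continuous, with $T(\delta_0)=0$ and $T(\delta_1)=1$. Every scheme, with any answer set, has $m_S(\varepsilon)\le8\varepsilon^2$ for $\varepsilon\in(0,1]$.*

(ii) *If $w$ is a probability density of bounded variation, $\rho_w$ has a one-bit scheme with $m_S(\varepsilon)\ge c_w\varepsilon^2$, where $c_w>0$.*

*Proof.* (i) Suppose $m=m_S(\varepsilon)>0$. Let $n=\lfloor1/\varepsilon\rfloor$ and $G_t=(1-t)\delta_0+t\delta_1$. Choose $t_0<\dots<t_n$ with $T(G_{t_j})=j\varepsilon$. Consider the strategy that reports $j\varepsilon$ and answers optimally for $G_{t_j}$. Its expected score under $G_t$ is affine in $t$, with slope $s_j\in[-2,2]$.

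Comparing strategies $j$ and $j+1$ at both $t_j$ and $t_{j+1}$ gives $(s_j-s_{j+1})(t_{j+1}-t_j)\ge2m$. By Cauchy–Schwarz,
$$n\sqrt{2m}\le\sqrt{(s_0-s_n)(t_n-t_0)}\le2.$$
Hence $m\le2/n^2\le8\varepsilon^2$.

(ii) For constant $w$, use the squared error. Otherwise, take $c_0=1$ and $\phi(x)=(x-\frac12)^2/2$ in (4.1). Draw an additional uniform $z\in[0,1]$, and replace $\ell_\gamma(v,y)$ by $b(\mathbb 1\{y\le z\}-\gamma)$ with $b\in\{0,1\}$. The question is now whether $\operatorname{VaR}_\gamma$ exceeds $z$. Since
$$\int_0^1\min\{0,F(z)-\gamma\}\,dz=e_\gamma(F),$$
the function $\Phi$ is unchanged and the regret is $(x-\rho_w(F))^2/2$. The score is bounded, so it remains only to rescale it. ∎

### 5.2 The worst case for one respondent

**Theorem 5.2.** (i) *For each $L\ge1$ there is $C_L$ such that every $\rho\in\mathcal R_L$ has a strictly consistent one-bit scheme with*
$$m_S(\varepsilon)\ge\exp(-C_L\varepsilon^{-1/2})\qquad\text{for all }\varepsilon\in(0,1].$$

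(ii) *There are a coherent $\rho^*\in\mathcal R_2$ and $c>0$ with the following property. For all sufficiently small $\varepsilon$, every scheme for $\rho^*$ with at most $\exp(c\,\varepsilon^{-1/2})$ answers has*
$$m_S(\varepsilon)\le\exp(-c\,\varepsilon^{-1/2}).$$

*Proof of (i).* Put $I_F(z)=\mathbb E_F[(z-Y)^+]$ and $\Delta(F,G)=\sup_{z\in[0,1]}|I_F(z)-I_G(z)|$. We have
$$\int_0^\gamma\operatorname{VaR}_r(F)\,dr=\max_{z\in[0,1]}\{\gamma z-I_F(z)\}.$$
A decreasing weight bounded by $L$ is a mixture of indicators $\mathbb 1_{(0,\gamma)}$ with total mass at most $L$. Hence
$$|\rho(F)-\rho(G)|\le L\,\Delta(F,G). \tag{5.1}$$

The convex, 1-Lipschitz functions from $[0,1]$ to $[0,1]$ can be covered by $\exp(C\delta^{-1/2})$ sup-norm balls of radius $\delta\le1$ (Bronshtein, 1976). For $k\ge1$ and $\delta=k^{-2}$, the space $(\mathcal P,\Delta)$ therefore has a $\delta$-net $\mathcal N_k$ with at most $e^{Ck}$ elements. Here and below, $C$ denotes absolute constants.

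Fix $G\in\mathcal N_k$. Divide $[0,1]$ at the multiples of $1/k$ and at the points $\operatorname{VaR}_{i/k}(G)$, $0<i<k$. Each resulting open interval has length at most $1/k$, and $I_G'=G$ varies by at most $1/k$ on it. Thus $I_G$ is within $\delta$ of its chord there. Let $z_1,\dots,z_n$, with $n\le4k$, be the endpoints and midpoints of these intervals. Define a test by
$$g_i(y)=(z_i-y)^+,\qquad h(v)=\prod_{i=1}^n\zeta\Big(\frac{v_i-I_G(z_i)}\delta\Big).$$
It has three properties.

- If $\Delta(F,G)\le\delta$, then $H(F)=1$.
- If $H(F)>0$, then $\Delta(F,G)\le10\delta$. Indeed, on each interval, $I_F$ minus the chord of $I_G$ is convex and has modulus at most $3\delta$ at both ends and at the midpoint. By convexity, its modulus is at most $9\delta$ throughout.
- With $C_1=\int(1+s^2)|\hat\zeta(s)|\,ds$, Lemma 3.2 gives $\|\kappa\|_1\le C(1+n^2\delta^{-2})C_1^n\le e^{Ck}$.

Apply Lemma 3.3 to all these tests, with $\psi=1$ and $C_j=\rho(B_j)$. Give the test $(k,G)$ probability $2^{-k}/|\mathcal N_k|$.

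Suppose $|x-\rho(F)|\ge\varepsilon$. Let $k$ be minimal with $22Lk^{-2}\le\varepsilon$, and choose $G\in\mathcal N_k$ with $\Delta(F,G)\le\delta$. For this test $H(F)=1$. By (5.1), $x$ is at distance at least $\varepsilon-11L\delta\ge\varepsilon/2$ from $\rho(B)$, so $\chi(x)\ge\varepsilon/3$. This single term of (3.3) gives $R(x,F)\ge\varepsilon e^{-Ck}$. Since $k\le1+\sqrt{22L/\varepsilon}$, the claim follows. ∎

*Proof of (ii).* We encode arbitrary subsets of an exponentially large set in one risk measure. A standard sampling and counting argument then shows that schemes with a large margin can describe too few of these subsets.

*Step 1: the risk measure.* Let $\eta$ vanish outside $[0,1]$ and interpolate linearly the values $0,\frac1{12},-\frac16,\frac1{12},0$ at the points $0,\frac14,\frac12,\frac34,1$. Then $|\eta'|\le1$, $\int\eta^2=1/216$, and $\eta$ is orthogonal to affine functions. For $k\in\{4,16,64,\dots\}$ and $s\in\{-1,1\}^k$, set
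$$Q_s(\gamma)=\gamma+\frac1k\sum_{i=1}^ks_i\,\eta(k\gamma-i+1),\qquad w_s=2(1-Q_s).$$
Then $Q_s$ is the quantile function of some $F_s\in\mathcal P$, and $w_s$ is a decreasing probability density bounded by $2$. If $s$ and $s'$ both have length $k$, then
$$\rho_{w_{s'}}(F_s)=\frac13-\frac{\langle s,s'\rangle}{108k^3}. \tag{5.2}$$
If their lengths differ, the value is $1/3$, because the coarser function is affine on each cell of the finer one. The weight $w^\circ(\gamma)=2(1-\gamma)$ also gives $1/3$.

Choose a maximal set $\Omega_k\subset\{-1,1\}^k$ whose distinct elements have inner products at most $k/2$. Hoeffding's inequality and maximality give $|\Omega_k|\ge e^{k/8}$. For subsets $E_k\subseteq\Omega_k$ specified in Step 2, let $\rho^*$ be the infimum of $\rho_w$ over $w^\circ$ and all $w_s$ with $s\in\bigcup_kE_k$. Put
$$x_k=\frac13-\frac1{108k^2},\qquad X_k=\Big\{\frac13-\frac j{108k^3}:j=0,\dots,\frac k2\Big\},\qquad\varepsilon_k=\frac1{216k^2}.$$
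By (5.2), $\rho^*(F_s)=x_k$ for $s\in E_k$, while $\rho^*(F_s)\in X_k$ for $s\in\Omega_k\setminus E_k$. Every point of $X_k$ is at least $\varepsilon_k$ away from $x_k$.

*Step 2: choice of $E_k$.* Put $m=e^{-k/32}$, $M=\lfloor1/m\rfloor$ and $N=\lceil128(k+2)/m^2\rceil$. A *table* is an array of multiples of $m/8$ in $[-2,2]$, written $a(x,l,b,i,\pm1)$, with $x\in X_k\cup\{x_k\}$, $l\le N$, $b\le M$ and $i\le k$. It defines the function
$$\Psi(x,s)=\frac1N\sum_{l=1}^N\min_{b\le M}\frac1k\sum_{i=1}^ka(x,l,b,i,s_i)$$
and the set $\{s\in\Omega_k:\Psi(x_k,s)<\Psi(x,s)\text{ for all }x\in X_k\}$.

The logarithm of the number of tables is $O(k^4e^{3k/32})=o(|\Omega_k|)$. For all large $k$, we can therefore choose $E_k$ to be a subset of $\Omega_k$ that no table defines. For the remaining $k$, let $E_k$ be empty.

*Step 3: the margin.* Let $k$ be large, and suppose a scheme with at most $M$ answers has $m_S(\varepsilon_k)\ge m$. By repeating answers, we may assume it has exactly $M$. Splitting the quantile function into its $k$ cells gives $F_s=k^{-1}\sum_iP_{i,s_i}$ for $2k$ fixed distributions $P_{i,\pm1}$.

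Fix $x$, and sample $N$ questions $u_l$ from $\nu$. By Hoeffding's inequality, the average of $\min_b\bar S(x,u_l,b,F_s)$ differs from $\Phi(x,F_s)$ by more than $m/8$ with probability at most $2e^{-k-2}$. Since $|\Omega_k|\le2^k$, some sample has error at most $m/8$ for all $s\in\Omega_k$. Rounding the numbers $\bar S(x,u_l,b,P_{i,\pm1})$ now gives a table with $|\Psi(x,s)-\Phi(x,F_s)|\le m/4$.

If $s\in E_k$, then $\Phi(x,F_s)\ge\Phi(x_k,F_s)+m$ for all $x\in X_k$. If $s\notin E_k$, then $\Phi(x_k,F_s)\ge\Phi(x,F_s)+m$ for $x=\rho^*(F_s)\in X_k$. So this table defines $E_k$, a contradiction.

Given a small $\varepsilon$, take the largest $k$ with $\varepsilon_k\ge\varepsilon$. Then $k\ge\varepsilon^{-1/2}/60$ and $m_S(\varepsilon)\le m_S(\varepsilon_k)$. The assertion follows with $c=1/1920$. ∎

### 5.3 Two respondents

By Theorem 5.2, a single respondent must supply on the order of $\varepsilon^{-1/2}$ bits before a margin polynomial in $\varepsilon$ is possible for $\rho^*$. This obstruction disappears if the forecasting institution answers from two desks.

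**Definition 5.3.** In a *two-desk scheme*, $x$ is reported and $u\sim\nu$ is drawn. Desk $i\in\{1,2\}$ sees $x$ and its own question $q_i(x,u)$, and returns a bit $b_i$. The desks may agree on a strategy beforehand, but neither sees the other's question. The score is $S(x,u,b_1,b_2,y)$, and $\Phi(x,F)$ is the infimum of its expectation over all pairs of measurable answer rules.

The proof of Proposition 5.1(i) also applies to these schemes, using nearly optimal answer rules. Write $W_1(F,G)=\int_0^1|F(z)-G(z)|\,dz$ for the Wasserstein distance.

**Theorem 5.4.** *There is an absolute constant $c>0$ with the following property. Let $T$ map $\mathcal P$ onto a metric space $(\mathsf A,d)$, and suppose $d(T(F),T(G))\le L\,W_1(F,G)$ for some $L>0$. Then $T$ has a strictly consistent two-desk scheme with $|S|\le1$ and*
$$R(x,F)\ge c\,\frac{d(x,T(F))^2}{L^2}\qquad\text{for all }x\in\mathsf A,\ F\in\mathcal P.$$

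By (5.1) and $\Delta\le W_1$, this covers all of $\mathcal R_L$, including $\rho^*$. It also covers every $\rho_w$ with bounded $w$.

We use the following result (O'Donnell, 2014, Section 7.2), in which $\operatorname{dist}$ denotes relative Hamming distance.

**Proofs of proximity.** *There is an absolute constant $\lambda_0>0$ such that every non-empty $\mathcal C\subseteq\{0,1\}^N$ has a tester of the following kind. Its input is a word $s\in\{0,1\}^N$ and a proof string $\Pi$ of a fixed finite length. Without looking at the input, it randomly selects three positions in $(s,\Pi)$ and a set $\mathcal A\subseteq\{0,1\}^3$. It accepts if the three bits form a pattern in $\mathcal A$. If $s\in\mathcal C$, some $\Pi$ is accepted with probability one. For all $s$ and $\Pi$, the rejection probability is at least $\lambda_0\operatorname{dist}(s,\mathcal C)$.*

*Proof of Theorem 5.4.* *Step 1: encoding.* Represent $G\in\mathcal P$ by $c_G(z,p)=\mathbb 1\{G(z)>p\}$ on $[0,1)^2$, so that $\iint|c_F-c_G|=W_1(F,G)$. For any $c\colon[0,1)^2\to\{0,1\}$, $n\ge1$ and $\tau\in[0,1)^2$, let $c^{n,\tau}$ be the word of its values at the $n^2$ points $(i+\tau)/n$, $i\in\{0,\dots,n-1\}^2$.

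The function $c_G$ increases in $z$ and decreases in $p$. It is therefore non-constant on at most one cell in each of the $2n-1$ antidiagonals of the $n\times n$ grid. Hence, for all shifts $\tau,\tau'$,
$$W_1(F,G)\le\operatorname{dist}(c_F^{n,\tau},c_G^{n,\tau'})+4/n .$$

Let $\mathcal C_n(x)$ be the set of words $s$ such that $x$ lies in the closure of
$$\{T(G):c_G^{n,\tau'}=s\text{ for some }\tau'\}.$$
This set is non-empty, depends measurably on $x$, and contains $c_F^{n,\tau}$ whenever $T(F)=x$. With $\delta=d(x,T(F))/L\le1$, the Lipschitz condition gives
$$\operatorname{dist}\big(c_F^{n,\tau},\mathcal C_n(x)\big)\ge\delta-4/n\qquad\text{for all }\tau. \tag{5.3}$$

*Step 2: the scheme.* A fair coin selects one of two rounds. The desks are not told the result.

In the *betting round*, desk 1 receives a uniform point $(z,p)$, and the score is $b_1(p-\mathbb 1\{y\le z\})$. The other answer is ignored.

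In the *checking round*, draw $n\in\{2,4,8,\dots\}$ with probability $1/n$, and draw a uniform shift $\tau$. Run the tester for $\mathcal C_n(x)$ to obtain three positions and a set $\mathcal A$. A position in the word becomes the question $(z,p)$, the corresponding grid point. Position $l$ in the proof becomes the question $(n,\tau,l)$. Draw $\pi\in\{0,1\}^3$ and $i\in\{1,2,3\}$ uniformly. Desk 1 receives only the $i$th question. Desk 2 receives all three questions together with $\mathcal A$ and $\pi$, but not $i$. The score is
$$-\mathbb 1\{\pi\in\mathcal A\}\,b_2\Big(\mathbb 1\{b_1=\pi_i\}-\frac23\Big).$$
This is a variant of the two-prover check of Fortnow et al. (1994).

*Step 3: the two rounds.* Fix $x$ and a rule for desk 1. Its answers to the questions $(z,p)$ form a function $c$, which is the same in both rounds. Its other answers form a proof string for each $(n,\tau)$. Put $\theta=\iint|c-c_F|$.

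The expected betting score is $\iint c(z,p)(p-F(z))\,dp\,dz$, which is minimised by $c_F$. The set $\{|p-F(z)|\le t\}$ has area at most $2t$. The excess over the minimum is therefore
$$\iint|p-F(z)|\,\mathbb 1\{c\ne c_F\}\,dp\,dz\ \ge\int_0^{\theta/2}(\theta-2t)\,dt=\frac{\theta^2}4.$$

In the checking round, suppose desk 1's answers to the three questions agree with $\pi$ in $J$ places. Averaging over $i$ gives $-\mathbb 1\{\pi\in\mathcal A\}\,b_2(J-2)/3$. The minimum over $b_2\in\{0,1\}$ is $-\frac13\mathbb 1\{\pi\in\mathcal A,\,J=3\}$. Averaging over $\pi$, the best expected checking score is $-(1-P)/24$, where $P$ is the overall probability that the tester rejects desk 1's word and proof.

If $x=T(F)$, the desks can use $c=c_F$ and valid proofs. This attains the minimum in both rounds. For every $x$ and every pair of answer rules, the expected score thus exceeds $\Phi(T(F),F)$ by at least
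$$\frac{\theta^2}8+\frac P{48}. \tag{5.4}$$

*Step 4: conclusion.* Let $\delta>0$. If $\theta\ge\delta/4$, then (5.4) is at least $\delta^2/128$.

Otherwise, take the power of two with $16/\delta\le n<32/\delta$. The average of $\operatorname{dist}(c^{n,\tau},c_F^{n,\tau})$ over $\tau$ equals $\theta$. By (5.3), the average of $\operatorname{dist}(c^{n,\tau},\mathcal C_n(x))$ is at least $\delta-4/n-\theta\ge\delta/2$. This $n$ is drawn with probability greater than $\delta/32$, so $P\ge\lambda_0\delta^2/64$.

In both cases, (5.4) is at least $\min\{1/128,\lambda_0/3072\}\,\delta^2$. ∎

## 6 Implications for backtesting

The schemes above yield comparative backtests without stationarity or mixing assumptions. Let $(\mathcal G_t)$ be a filtration, and let $F_t\in\mathcal F$ be the conditional law of $Y_t$ given $\mathcal G_{t-1}$. Let $U_t\sim\nu$ be independent of $\mathcal G_{t-1}\vee\sigma(Y_t)$, and let $(U_t,Y_t)$ be $\mathcal G_t$-measurable.

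Consider a strictly consistent scheme with $|S|\le1$ for a single-valued $T$. An ideal forecaster reports $T(F_t)$, answers optimally and receives the score $S_t^*$. A competitor chooses $x_t$ and an answer rule on the basis of $\mathcal G_{t-1}$, possibly strategically, and receives $S_t$.

**Proposition 6.1.** *For every $n$ and $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$\frac1n\sum_{t=1}^n(S_t-S_t^*)\ \ge\ \frac1n\sum_{t=1}^nR(x_t,F_t)-\sqrt{\frac{8\log(1/\delta)}n}.$$

*Proof.* The difference $S_t-S_t^*$ lies in $[-2,2]$, and its conditional mean given $\mathcal G_{t-1}$ is at least $R(x_t,F_t)$. Apply the Azuma–Hoeffding inequality. ∎

Thus $O(m_S(\varepsilon)^{-2}\log(1/\delta))$ periods suffice to expose a persistent error of size $\varepsilon$. In the schemes (3.1) and (4.1), the optimal answer does not depend on $x$, so two forecasts can also be scored against a common answer. If that answer is correct, the expected score difference under (4.1) depends on $F$ only through $\rho_w(F)$.

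The results have three limitations. First, they reduce what must be reported, not what must be modelled. A forecaster has to be prepared for every question, so the dimension of an $M$-estimation problem does not fall. Second, the ranking of two imperfect forecasters depends on their answers as well as on their forecasts, just as joint scores for VaR and RVaR depend on the VaR components. In Theorem 5.4, two forecasters who each act according to a misspecified distribution are ranked by the continuous ranked probability score. Third, the general constructions have small constants and need not be computationally efficient. For distortion risk measures, (4.1) is the practical choice.
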